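\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Hyperbolicity and coarse rank without stability]{Hyperbolicity and Coarse Rank of Big Mapping Class Groups without Stability}
\author{Claude}
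\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of an arbitrary infinite-type surface has infinite coarse rank, or is coarsely equivalent to a countable abelian group, or is coarsely equivalent to the product of such a group with an unbounded hyperbolic graph. For stable surfaces the abelian group is trivial. In general it is not: for every $n$ there is a big mapping class group quasi-isometric to $\ZZ^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected, orientable surface of infinite type without boundary, and give its mapping class group $\Map(\Sigma)$ the coarse structure of Rosendal \cite{Ros}. Bar-Natan and Verberne \cite{BV} proved that if $\Sigma$ is stable and $\Map(\Sigma)$ is generated by a coarsely bounded (CB) set, then $\Map(\Sigma)$ is hyperbolic or has infinite coarse rank. They also showed that the unbounded hyperbolic examples come from three families of surfaces, the brooms, brushes and tripods. In this paper we remove both hypotheses.

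We call a map $f$ from $\ZZ^k$ to a Polish group a \emph{quasi-flat} if the set $\{f(u)^{-1}f(v): |u-v|=1\}$ is CB and $d(f(u),f(v))\ge |u-v|/C-C$ for some continuous left-invariant pseudometric $d$ and some $C>0$. The group has \emph{infinite coarse rank} if it has a quasi-flat for every $k$. In a CB-generated group quasi-flats are exactly the quasi-isometric embeddings of $\ZZ^k$, so this extends the usual definition.

In Section~\ref{sec:surfaces} we define brooms, brushes and tripods with arbitrary end spaces, together with a fourth family, the rods. Each has a monoid of homeomorphism types of subsurfaces that can be shifted into and out of a distinguished end. The surface is \emph{saturated} if this monoid has a largest element. The Grothendieck group of the monoid is a countable abelian group $\Lambda=\Lambda(\Sigma)$, which we call the \emph{flux group}.

\begin{theorem}\label{thm:main}
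Let $\Sigma$ be any infinite-type surface. Then $\Map(\Sigma)$ has infinite coarse rank unless $\Sigma$ appears in the following table, in which $\calP(\Sigma)$ is an unbounded hyperbolic graph.
\begin{center}
\begin{tabular}{l|l}
$\Sigma$ & $\Map(\Sigma)$ is coarsely equivalent to\\ \hline
self-similar & a point\\
saturated rod & $\Lambda$\\
saturated broom or brush & $\calP(\Sigma)\times\Lambda$\\
saturated tripod & $\calP(\Sigma)\times\Lambda^2$
\end{tabular}
\end{center}
In the last three rows, $\Map(\Sigma)$ is CB-generated if and only if $\Lambda$ is finitely generated. Every CB-generated big mapping class group therefore has infinite coarse rank or is quasi-isometric to $\ZZ^n$ or to $\calP(\Sigma)\times\ZZ^n$ for some $n\ge0$.
\end{theorem}

The abelian factor does occur.

\begin{theorem}\label{thm:examples}
For every $n\ge1$ there are a saturated rod and a saturated tripod with $\Lambda\cong\ZZ^n$. Their mapping class groups are CB-generated, and are quasi-isometric to $\ZZ^n$ and to $\calP(\Sigma)\times \ZZ^{2n}$ respectively.
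\end{theorem}

Taking $n=2$ shows that the dichotomy of \cite{BV} is false without stability. Taking $n=1$ gives a two-ended big mapping class group.

\begin{corollary}\label{cor:main}
Let $\Sigma$ be any infinite-type surface.
\begin{enumerate}
\item $\Map(\Sigma)$ is CB if and only if $\Sigma$ is self-similar or is a saturated rod with $\Lambda$ finite.
\item $\Map(\Sigma)$ is CB-generated, hyperbolic and unbounded if and only if $\Sigma$ is a saturated broom, brush or tripod with $\Lambda$ finite, or a saturated rod with $\Lambda$ virtually $\ZZ$.
\item If $\Sigma$ is stable, then $\Map(\Sigma)$ has infinite coarse rank, or else is CB-generated and hyperbolic.
\end{enumerate}
\end{corollary}

Part (2) answers the question of which CB-generated big mapping class groups are hyperbolic \cite[Problem 2.46(a)]{BKR} for all orientable surfaces without boundary. Part (3) is the dichotomy of \cite{BV} without the assumption of CB-generation.

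\subsection{Prior results}
Mann and Rafi \cite{MR} classified the locally CB mapping class groups. They classified the CB-generated ones for tame surfaces, and the CB ones for surfaces that are tame or have countable end space. Corollary~\ref{cor:main}(1) removes this last restriction. Non-tame surfaces with unbounded CB-generated mapping class group were found by Jim\'enez Rolland and Morales \cite{JM}.

The first unbounded hyperbolic example, the plane minus a Cantor set, is due to Schaffer-Cohen \cite{SC}. For stable surfaces with CB-generated mapping class group, Grant--Rafi--Verberne \cite{GRV} obtained infinite coarse rank from essential shifts. Bar-Natan--Qing--Rafi \cite{BNQR} obtained it from non-peripheral curves, and conjectured the dichotomy later proved in \cite{BV}. Under the same hypotheses, Kopreski and Shaji \cite{KS} showed that the asymptotic dimension is $0$ or $\infty$. By Theorem~\ref{thm:examples}, every finite value occurs once stability is dropped.

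The phenomenon behind Theorem~\ref{thm:examples} is known in the theory of Boolean algebras. Ketonen \cite{Ket} proved that every countable commutative semigroup embeds in the semigroup of homeomorphism types of second countable Stone spaces. We need to know a Grothendieck group exactly, and not just a subgroup of it, so we give a direct construction using the measures of Dobbertin \cite{Dob}.

\subsection{Overview}
We replace the partial order on ends by the monoid of homeomorphism types of subsurfaces. An infinite family of disjoint non-peripheral curves gives infinite coarse rank, as in \cite{BNQR}. We show that a surface with no such family is self-similar or is a rod, broom, brush or tripod. No regularity of the end space is assumed in this step. If the surface is not saturated, we build quasi-flats from partial pseudo-Anosov maps on a sequence of four-holed spheres.

For a saturated surface we use a graph of pairs of pants. This graph, the operation of localization, and the shortcuts in Lemma~\ref{lem:thin} are adapted from \cite{BV}, although we do not rely on any result of that paper. The graph does not record the net amount of surface that a mapping class moves away from an end. That amount is measured by a homomorphism to $\Lambda$, which generalizes the $\ZZ$-valued homomorphisms of \cite{APV,MR}. We prove that the graph and the homomorphism together determine the coarse geometry.

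\subsection{Outline of paper}
Section~\ref{sec:surfaces} defines the surfaces and the flux group. Section~\ref{sec:pants} introduces the pants graph, and Section~\ref{sec:hyp} proves that it is hyperbolic. Section~\ref{sec:qi} establishes the coarse equivalences. Section~\ref{sec:rank} treats infinite coarse rank and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

\section{Rods, brooms, brushes and tripods}\label{sec:surfaces}

Throughout, $G=\Map(\Sigma)$. Subsurfaces are closed and connected and have compact boundary. We write $G_R$ for the group of mapping classes supported in a subsurface $R$.

\subsection{Coarse geometry and projections}\label{sub:coarse}
We use the following facts from \cite[Chapter 2]{Ros}. A subset of a Polish group is CB if it is bounded in every continuous left-invariant pseudometric. Equivalently, for each identity neighborhood $\mathcal V$ it lies in $(F\mathcal V)^n$ for some finite $F$ and some $n$. The orbit map of a continuous isometric action is a coarse equivalence if its image is coarsely dense and preimages of balls are CB. A Polish group is CB-generated exactly when it is coarsely equivalent to a connected graph, and the equivalence is then a quasi-isometry. Countable groups are always given proper invariant metrics.

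Let $H\le G$ be open and of finite index. A continuous isometric action of $H$ induces one of $G$ on a finite $\ell^1$-power of the same space. So every continuous left-invariant pseudometric on $H$ is dominated by the restriction of one on $G$. It follows that the inclusion of $H$ is a coarse equivalence and takes quasi-flats to quasi-flats.

As in \cite{BNQR}, a curve or subsurface is \emph{peripheral} if it can be moved off every compact set by homeomorphisms of $\Sigma$. If $R$ is peripheral, then every identity neighborhood contains a conjugate of $G_R$, so $G_R$ is CB.

Let $Y\subset\Sigma$ be an annulus around an essential curve, or a compact $\pi_1$-injective subsurface with $\chi(Y)<0$ other than a pair of pants. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. For curves cutting $Y$, let $d_Y(\alpha,\beta)$ be the diameter of the union of their subsurface projections. By \cite{MM1,MM2}, it is bounded above in terms of $i(\alpha,\beta)$ alone. Also, $d_Y(\alpha,\psi^n\alpha)$ grows linearly in $|n|$ if $\psi$ is the Dehn twist of the annulus $Y$ or is pseudo-Anosov on $Y$.

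\subsection{Types and stable ends}
A \emph{piece} is a subsurface with one boundary circle. A \emph{neighborhood} of an end always means a piece containing that end. The surface $\Sigma$ is exhausted by compact subsurfaces whose complements consist of noncompact pieces.

The \emph{type} $[R]$ of a surface $R$ with compact boundary consists of its genus and the homeomorphism class of its pair (ends, non-planar ends). Types form a commutative monoid, in which one adds genera and takes disjoint unions of end spaces. The disk has type $0$, and we write $\hd$ for the type of a one-holed torus. We write $Y\le Z$ if $Y+Y'=Z$ for some $Y'$. An \emph{ideal} is a submonoid that contains everything below each of its elements. The classification of surfaces \cite{Ric} gives the following.
\begin{itemize}
\item[(T1)] Types add when a surface is cut along separating curves, and each resulting component contains a piece of its own type. Every decomposition $[R]=Z_1+\dots+Z_n$ is realized by disjoint pieces in $R$ with compact planar complement.
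\item[(T2)] $Y\le Z$ if and only if the genus of $Y$ is at most that of $Z$ and the end pair of $Y$ embeds as a clopen subset of that of $Z$.
\item[(T3)] (Change of coordinates.) Surfaces of the same type and with the same number of boundary circles are homeomorphic. The homeomorphism can be chosen to induce any given homeomorphism of the end pairs and any given orientation-preserving homeomorphism of the boundaries.
\end{itemize}

For an end $x$, let $I(x)$ be the set of types realized by a piece in every neighborhood of $x$. Let $J(x)\subset I(x)$ be the set of types realized in every neighborhood of $x$ by a piece not containing $x$. Then $J(x)$ is a countable ideal. Given a neighborhood $V$ of $x$ and $Z\in J(x)$, banding a piece of type $Z$ to $\partial V$ produces a neighborhood $V'\subset V$ with $[V\ssm V']=Z$. We call this \emph{shrinking $V$ by $Z$}.

A neighborhood $V$ of $x$ is \emph{stable} if every piece in $V$ not containing $x$ has type in $J(x)$. An end is stable if it has such a neighborhood, and $\Sigma$ is stable if all its ends are. By (T2) and part (3) below, stable ends are the same as in \cite{MR}, where versions of this lemma appear.

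\begin{lemma}\label{lem:stable}
\leavevmode
\begin{enumerate}
\item If $V,V'$ are stable neighborhoods of $x,x'$ and $J(x)=J(x')$, then there is a homeomorphism $V\to V'$ taking $x$ to $x'$.
\item If $V$ is a stable neighborhood of $x$, then $[V]+Z=[V]$ for all $Z\in J(x)$. Every type $Y\le[V]$ equals $[V]$ or lies in $J(x)$.
\item A neighborhood $V$ of $x$ is stable if and only if $[V]\in I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We build nested neighborhoods $V=V_0\supset V_1\supset\cdots$ and $V'=V'_0\supset V'_1\supset\cdots$, converging to $x$ and $x'$, with $[V_i\ssm V_{i+1}]=[V'_i\ssm V'_{i+1}]$. For even $i$, choose $V_{i+1}$ as small as we like and shrink $V'_i$ by $[V_i\ssm V_{i+1}]\in J(x')$. For odd $i$, exchange the roles. Then glue the homeomorphisms given by (T3).

(2) Smaller neighborhoods of $x$ are stable, so they have type $[V]$ by (1). For the first claim, shrink $V$ by $Z$. For the second, realize $Y$ by a piece in $V$, which either contains $x$ or does not.

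(3) The forward implication follows in the same way. Conversely, let $R\subset V$ be a piece not containing $x$, and let $V'$ be any neighborhood of $x$. Choose an embedding $\iota$ of $V$ as a piece of $V'$. If $\iota(R)$ does not contain $x$, we are done. Otherwise $\iota(x)\ne x$. Since $I(\iota(x))=I(x)$, a neighborhood of $\iota(x)$ in $V'$ not containing $x$ contains a copy of $V$, and hence of $R$.
\end{proof}

\subsection{The surfaces}

\begin{definition}\label{def:surfaces}
The surface $\Sigma$ is \emph{self-similar} if $[\Sigma]$ is the type of a stable neighborhood.

For the other families, let $a$ and $x$ be distinct ends with stable neighborhoods of types $A$ and $B$. Put $J=J(a)$ and $J'=J(x)$. We say that $\Sigma$ is
\begin{itemize}
\item a \emph{rod} if $J=J'$, $A\notin J$ and $[\Sigma]=2A$;
\item a \emph{tripod} if $J=J'$, $A\notin J$ and $[\Sigma]=3A$;
\item a \emph{broom} or a \emph{brush} if $J\subsetneq J'$, $A\not\le B$, $[\Sigma]=A+B$, and
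\begin{equation}\label{star}
\text{for all $Z\in J'\ssm J$ and $Z'\in J'$ there is $j\in J$ with $Z'\le Z+j$.}\tag{$*$}
\end{equation}
It is a broom if $B\in J'$, and a brush otherwise.
\end{itemize}
A surface in one of these four families is \emph{saturated} if $J$ has a \emph{maximum}, that is, an element $W$ with $Z\le W$ for all $Z\in J$.
\end{definition}

The names broom, brush and tripod are taken from \cite{BV}. Saturation takes the place of the absence of essential shifts, which is part of the definitions there.

Fix a surface in one of the four families. Let $X$ be the set of ends, other than $a$, that have no neighborhood with type in $J$. In a rod $X=\{x\}$, and in a tripod $X$ consists of $x$ and one more end. In these two cases $X\cup\{a\}$ is $G$-invariant, and we let $H$ be the subgroup fixing it pointwise. In a broom or brush, $a$ is the only end with no neighborhood of type $\le B$. Thus $G$ fixes $a$, and we let $H=G$. In every case $H$ is open, has finite index, fixes $a$ and preserves $X$.

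An \emph{$a$-piece} is a neighborhood of $a$ containing no point of $X$. An \emph{$x$-piece} is a neighborhood of $x$ that omits $a$ and, unless $\Sigma$ is a rod, omits some point of $X$.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item A piece not containing $a$ has type in $J$ if and only if it contains no point of $X$. The set $X$ contains $x$, and it contains another point unless $\Sigma$ is a rod.
\item All $a$-pieces and $x$-pieces are peripheral, and are stable neighborhoods of $a$ and $x$ respectively. The group $H$ acts transitively on $a$-pieces.
\item In a broom or brush, a piece containing neither $a$ nor $x$ has type in $J'$ and is peripheral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\Sigma$ has positive genus. Then $\hd\in J'$. If $\hd\notin J$, then all types in $J$ have genus zero, and \eqref{star} fails for $Z=\hd$ and $Z'=2\hd$. So $\hd\in J$. By compactness, the type of a piece containing no point of $X\cup\{a\}$ is a finite sum of types in $J$ and copies of $\hd$, so it lies in $J$. The converse is clear.

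In a broom or brush we have $B\notin J$, since $J'\not\subset J$. Hence $x\in X$. A piece near $x$, not containing $x$, with type in $J'\ssm J$ contains another point of $X$.

(2) and (3). By (1), $a$-pieces are stable. In a broom or brush, the complement of small neighborhoods of $a$ and $x$ has type in $J+J'=J'$. So pieces containing neither $a$ nor $x$ have type in $J'$, and every neighborhood of $x$ omitting $a$ is stable.

The complement of an $a$-piece has type $A$ in a rod, $2A$ in a tripod, and $B$ in a broom or brush. By (T3), $H$ is transitive on $a$-pieces, and so they are peripheral. The claims about $x$-pieces in a rod or tripod follow by symmetry.

Now let $\Sigma$ be a broom or brush. The complement of an $x$-piece $V$ has type $A+Z$ with $Z\in J'\ssm J$. The complement of any small neighborhood $V'$ of $x$ has type $A+Z'$ with $Z'\in J'$. By \eqref{star}, $Z'+Z''=Z+j$ for some $j\in J$ and $Z''\in J'$. Shrinking $V'$ by $Z''$ gives a piece of type $B$ whose complement has type $A+Z+j=A+Z$. By (T3) this piece is an image of $V$, so $V$ is peripheral. Finally, a piece containing neither $a$ nor $x$ has complement of type $A+B$. The same holds for its copies near $x$, so it too is peripheral.
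\end{proof}

\subsection{The flux group}
For an ideal $J$, let $K_0(J)$ be its Grothendieck group and let $\cl Z$ be the class of $Z$. Thus $\cl Z=\cl{Z'}$ if and only if $Z+j=Z'+j$ for some $j\in J$. The \emph{flux group} of $\Sigma$ is $\Lambda=K_0(J(a))$.

\begin{lemma}\label{lem:group}
If an ideal $J$ has a maximum, then its maxima form a group, which $\cl\cdot$ maps isomorphically onto $K_0(J)$.
\end{lemma}

\begin{proof}
Adding any element of $J$ to a maximum gives a maximum. If $W$ and $W'$ are maxima, then $2W\le W'$, so $W'=W+(W+Z)$ for some $Z\in J$. Thus the maxima form a commutative semigroup in which subtraction is always possible, that is, a group. If $e$ is its identity, then $\cl Z\mapsto Z+e$ is the inverse of $\cl\cdot$.
\end{proof}

Let $\Sigma$ be saturated. If it is a broom or brush, then by \eqref{star}
\begin{equation}\label{eq:max}
\text{$Z+W$ is a maximum of $J'$ whenever $Z\in J'\ssm J$ and $W$ is a maximum of $J$.}
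\end{equation}
So in all cases both $J$ and $J'$ have maxima. We write $e$ and $e'$ for the identities of the corresponding groups.

\begin{lemma}\label{lem:trivial}
If $\Sigma$ is saturated and stable, then $\Lambda=0$.
\end{lemma}

\begin{proof}
By compactness, each type in $J$ is a finite sum of copies of $\hd$ and of types $Y\le C$, where $C\in J$ is the type of a stable neighborhood of some end $z$. By Lemma~\ref{lem:stable}(2), either $Y=C$ or $\cl Y=0$. So it suffices to treat $\hd$ and $C$.

If $\hd\in J$, then $e$ has infinite genus, and $e+\hd=e$. Since $nC\le e$ for all $n$, a piece of type $e$ contains infinitely many ends locally homeomorphic to $z$. They accumulate at an end $z'$ of that piece, and $C\in J(z')$. The type $C'\in J$ of a small stable neighborhood of $z'$ satisfies $C'+C=C'$, so $\cl C=0$.
\end{proof}

\section{The pants graph}\label{sec:pants}

In this section and the next, $\Sigma$ is a broom, brush or tripod, not necessarily saturated.

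\begin{definition}
A compact pair of pants is \emph{admissible} if its complement consists of three pieces, its \emph{sides}, of which one is an $a$-piece and each of the other two contains a point of $X$. The vertices of $\calP=\calP(\Sigma)$ are the isotopy classes of admissible pants. Two vertices are adjacent if they are cut off from a compact four-holed sphere $F$, whose complement consists of four pieces, by two curves of $F$ with intersection number two.
\end{definition}

The group $H$ acts on $\calP$ with open vertex stabilizers. If $P$ and $P'$ are adjacent, we can name the four pieces $S_1,S_2,S_3,Z$ so that the sides of $P$ are $S_1+Z,\ S_2,\ S_3$ and the sides of $P'$ are $S_1,\ S_2+Z,\ S_3$. Here the sums are band sums along disjoint arcs of $F$. We say that the edge \emph{moves} $Z$.

\begin{lemma}\label{lem:edge}
With this notation:
\begin{enumerate}
\item One of the $S_i$ contains $a$, and another contains a point of $X$.
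\item Any two of the $S_i$ are joined by an arc in $F$ that meets each of $P$ and $P'$ in a single arc.
\item If $Z$ contains $x$, then $P$ and $P'$ are joined by two edges, neither of which moves a piece containing $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ contained $a$, then $S_1$ would contain no point of $X$, by admissibility of $P$. But it would also contain one, by admissibility of $P'$. So $a$ lies in some $S_i$. At least one of the sides $S_2,S_3$ of $P$ contains a point of $X$, and that side does not contain $a$. This proves (1).

For (2), take an arc in $F$ disjoint from the two bands. For (3), note that $a$ must lie in $S_3$, so both $S_1$ and $S_2$ contain points of $X$. A curve of $F$ meeting each of the two given curves twice cuts off admissible pants with sides $S_1+S_2,\ Z,\ S_3$. These are obtained from $P$ by moving $S_1$, and from $P'$ by moving $S_2$.
\end{proof}

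Let $P$ be admissible, let $U$ be its side containing $a$, and let $V$ be another side. Let $U'\subset U$ be an $a$-piece, and let $V'\subset V$ be a piece containing a point of $X$. Let $\rho$ be a simple arc from $\partial U'$ to $\partial V'$, with interior outside $U'\cup V'$, that meets $P$ in a single arc. A regular neighborhood of $\partial U'\cup\rho\cup\partial V'$ is an admissible pair of pants. Following \cite{BV}, we call it a \emph{localization} of $P$.

\begin{lemma}\label{lem:local}
A localization of $P$ is at distance at most $2$ from $P$.
\end{lemma}

\begin{proof}
Removing a regular neighborhood of $U'\cup\rho\cup\partial U$ from $U$ leaves a piece. Moving this piece to the third side of $P$ replaces $U$ by $U'$. Now do the same in $V$.
\end{proof}

\section{Hyperbolicity of the pants graph}\label{sec:hyp}

We use the following criterion.

\begin{lemma}[{\cite[Proposition 3.1]{Bow}}]\label{lem:guess}
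Let $\Gamma$ be a connected graph, and let $M\ge0$. Suppose that for all vertices $p,q$ we are given a connected subgraph $\calL(p,q)$ containing $p$ and $q$. Suppose that $\calL(p,q)$ has diameter at most $M$ when $d(p,q)\le1$, and that $\calL(p,q)$ lies in the $M$-neighborhood of $\calL(p,o)\cup\calL(o,q)$ for all $p,q,o$. Then $\Gamma$ is $\delta$-hyperbolic, where $\delta$ depends only on $M$.
\end{lemma}

\subsection{Rays}
Call a compact subsurface $S$ \emph{adapted} if its complement consists of noncompact pieces, of which one is an $a$-piece and at least two contain points of $X$. Let $\partial_a$ be the boundary of this $a$-piece. The boundaries of the complementary pieces containing points of $X$ are the \emph{$X$-boundaries}. Define $\calP(S)$ as we defined $\calP$, but using only pants, four-holed spheres and isotopies in $S$. Until Proposition~\ref{prop:hyp}, $d$ denotes distance in $\calP(S)$.

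A \emph{ray} is a simple arc $r$ in $S$ running from $\partial_a$ to an $X$-boundary. A regular neighborhood of $r$ and its two boundary circles is a vertex $P_r$ of $\calP(S)$. A ray is \emph{compatible} with a vertex $P$ if, after isotopy, it meets $P$ in a single arc. Every vertex has a compatible ray. By Lemma~\ref{lem:edge}, adjacent vertices have a common compatible ray.

\begin{lemma}\label{lem:rays}
If $r$ is compatible with $P$, then $d(P,P_r)\le2$. If two rays $r,s$ meet only in a common initial segment and a common terminal segment, each possibly empty, then $d(P_r,P_s)\le4$.
\end{lemma}

\begin{proof}
In the first case $P_r$ is a localization of $P$, and the path given by Lemma~\ref{lem:local} lies in $\calP(S)$. In the second case, push the common segments apart to make $r$ and $s$ disjoint. If they end on different circles, then $s$ is compatible with $P_r$. Otherwise, take an arc from another $X$-boundary to its first point on $\partial_a\cup r\cup s$, and continue alongside $r$ or $s$ to $\partial_a$ if necessary. This gives a ray compatible with both $P_r$ and $P_s$.
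\end{proof}

Give $S$ a hyperbolic metric with geodesic boundary, and represent isotopy classes of rays by orthogeodesics. For rays $r$ and $s$, let $\calU(r,s)$ consist of $r$, $s$, and all simple arcs formed by an initial segment of $r$ followed by a terminal segment of $s$. These are the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW}.

\begin{lemma}\label{lem:unicorn}
Every $u\in\calU(r,s)$ is joined to $r$ by a sequence in $\calU(r,s)$ whose consecutive terms give vertices at distance at most $4$. If $r$ and $s$ are compatible with $P$, then so is $u$.
\end{lemma}

\begin{proof}
Suppose $u\ne r$. Follow $r$ beyond the corner of $u$ until it next meets the $s$-segment of $u$, and then follow $s$. If there is no such point, follow $r$ to its end. The resulting element of $\calU(r,s)$ meets $u$ as in Lemma~\ref{lem:rays}. Repeating this, we reach $r$.

For the second claim, give $P$ geodesic boundary. Geodesics realize intersection numbers, so each of $r$ and $s$ consists of a segment in the side of $P$ containing $a$, then a segment in $P$, then a segment in one other side. (The first and last may be degenerate.) The same is then true of $u$, wherever its corner lies.
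\end{proof}

\begin{lemma}\label{lem:thin}
For all rays $r,s,t$ and all $u\in\calU(r,s)$, there is $v\in\calU(r,t)\cup\calU(t,s)$ with $d(P_u,P_v)\le8$.
\end{lemma}

\begin{proof}
We may assume that $r,s,t$ are distinct and that $u=r'\cup s'$ has a corner. A small perturbation of $t$, which changes no isotopy class in $\calU(r,t)\cup\calU(t,s)$, makes $t$ miss the corner. The arc $t$ joins two different boundary circles, so $S\ssm t$ is connected. Take in turn each $X$-boundary other than the one where $s$ ends. Draw a simple arc in $S\ssm t$ from it towards $u$, stopping at the first point that lies on $u$ or on a previously drawn arc.

\emph{Case 1: one of these arcs, $\zeta$, ends on $r'$.} Let $r''$ be the initial segment of $r'$ ending at $\zeta$, and let $w=r''\cup\zeta$. Follow $t$ backwards from its end until it first meets $r''$, and then follow $r''$ back to $\partial_a$. If $t$ misses $r''$, take all of $t$. This defines $v\in\calU(r,t)$. The ray $w$ meets each of $u$ and $v$ only in an initial segment, so $d(P_u,P_v)\le8$ by Lemma~\ref{lem:rays}.

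\emph{Case 2: none of them ends on $r'$.} Together with $s'$, the arcs form a tree that meets each $X$-boundary once. It meets $r'$ only at the corner, and it meets $t$ only in $s'$. A thin regular neighborhood $N$ of the tree and the $X$-boundaries is an adapted subsurface of $S$. Follow $t$ until it first meets $s'$, and then follow $s'$. If $t$ misses $s'$, take all of $t$. This defines $v\in\calU(t,s)$.

Now $u\cap N$ and $v\cap N$ are rays of $N$ that meet at most in a terminal segment. Their pants are at distance at most $4$ in $\calP(N)$, and hence in $\calP(S)$. The rays $u$ and $v$ are compatible with these two pants respectively, so $d(P_u,P_v)\le2+4+2$.
\end{proof}

\subsection{Hyperbolicity}

\begin{proposition}\label{prop:hyp}
The graph $\calP$ is connected and $\delta$-hyperbolic, with $\delta$ independent of $\Sigma$. Some element of $H$ acts on it loxodromically.
\end{proposition}

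\begin{proof}
Let $S$ be adapted, and choose a compatible ray $r(P)$ for each vertex $P$ of $\calP(S)$. Let $\calL(P,P')$ be the subgraph spanned by the $4$-neighborhood of $\{P_u: u\in\calU(r(P),r(P'))\}$. By Lemmas~\ref{lem:rays} and~\ref{lem:unicorn}, it is connected and contains $P$ and $P'$. In particular, $\calP(S)$ is connected. The triangle condition of Lemma~\ref{lem:guess} holds with constant $12$, by Lemma~\ref{lem:thin}.

Suppose $d(P,P')\le1$, and let $t$ be compatible with both. Every element of $\calU(r(P),t)\cup\calU(t,r(P'))$ is compatible with $P$ or with $P'$. By Lemmas~\ref{lem:rays} and~\ref{lem:thin}, $\calL(P,P')$ lies within distance $14$ of $\{P,P'\}$. So $\calP(S)$ is hyperbolic with a universal constant.

Exhaust $\Sigma$ by adapted subsurfaces $S_n$. On any finite set of vertices of $\calP$, the metric of $\calP(S_n)$ agrees with that of $\calP$ for large $n$. Hence $\calP$ is connected and satisfies the same four-point condition.

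Finally, let $S$ be adapted and not a pair of pants. If no boundary curve of an admissible $P$ cut $S$, then after isotopy $S$ would lie in a side of $P$. The complement of that side would lie in a single complementary piece of $S$. But this complement contains either all of $X$, or both $a$ and a point of $X$, and neither is possible. So subsurface projection is defined on all of $\calP$, and it is coarsely Lipschitz. A pseudo-Anosov map of $S$, extended by the identity, therefore acts loxodromically.
\end{proof}

\section{The coarse equivalence}\label{sec:qi}

In this section $\Sigma$ is saturated. For $a$-pieces $U$ and $U'$, choose an $a$-piece $U''$ contained in both, and set
\[
\delta_a(U,U')=\cl{[U'\ssm U'']}-\cl{[U\ssm U'']}\in\Lambda .
\]
This does not change when $U''$ is made smaller, so it is independent of $U''$. It depends only on the isotopy classes of $U$ and $U'$, since isotopies of curves can be taken compactly supported. It is $H$-invariant and satisfies the cocycle identity. Fixing an $a$-piece $U_0$, we obtain a continuous homomorphism
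\[
\Phi_a\colon H\to\Lambda,\qquad \Phi_a(g)=\delta_a(U_0,gU_0).
\]
It is onto, because $U_0$ can be shrunk by any type in $J$ and $H$ is transitive on $a$-pieces.

\subsection{Rods}

\begin{proposition}\label{prop:rod}
If $\Sigma$ is a saturated rod, then $\ker\Phi_a$ is CB. Hence $G$ is coarsely equivalent to $\Lambda$.
\end{proposition}

\begin{proof}
Shrink $U_0$ by $e$ to obtain $U_1$, and let $V$ be the $x$-piece complementary to $U_1$. The groups $G_{U_0}$ and $G_V$ are CB by Lemma~\ref{lem:pieces}.

Let $g\in\ker\Phi_a$, and choose an $a$-piece $U'\subset U_0\cap gU_0$. After shrinking $U'$ by $e$, the types $[U_0\ssm U']$ and $[gU_0\ssm U']$ are maxima with the same class. By Lemma~\ref{lem:group} they are equal, say to $j$. Write $e=j+j'$. By change of coordinates, there is $h_1\in G_{U_0}$ with $h_1U'\supset U_1$ and $[h_1U'\ssm U_1]=j'$. Then $h_1gU_0\supset U_1$ and $[h_1gU_0\ssm U_1]=e$. So there is $h_2\in G_V$ with $h_2h_1gU_0=U_0$. The stabilizer of $U_0$ lies in $G_{U_0}G_V$, and therefore $g\in(G_{U_0}G_V)^2$.
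\end{proof}

\subsection{Brooms, brushes and tripods}
For admissible $P$, write $U(P)$ for the side containing $a$, write $V(P)$ for the side containing $x$, and write $T(P)$ for the third side. The first two have types $A$ and $B$. The third has type $A$ in a tripod, and has type in $J'\ssm J$ otherwise. Put $T_0=A$ for a tripod and $T_0=e'$ otherwise, and let
\[
\calO=\{P\in\calP: [T(P)]=T_0\}.
\]

A localization $P'$ of $P$ for which $V'$ contains $x$ is a \emph{$(j,z)$-localization} if $[U(P)\ssm U']=j$ and $[V(P)\ssm V']=z$. In that case $[T(P')]=[T(P)]+j+z$. These exist for all $j\in J$ and $z\in J'$. Up to isotopy, only one simple arc of $P$ joins $\partial U(P)$ to $\partial V(P)$. Together with change of coordinates, this has two consequences.
\begin{itemize}
\item[(L1)] A $(j',z')$-localization of a $(j,z)$-localization is a $(j+j',z+z')$-localization.
\item[(L2)] Any two $(j,z)$-localizations of $P$ differ by an element of $G_{U(P)}G_{V(P)}$.
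\end{itemize}
From now on, all localizations are of this kind.

The set $\calO$ is nonempty, since $[T(P)]\le e'$ in a broom or brush. By (T3), the stabilizer of $x$ in $H$ is transitive on $\calO$. In fact $\calO$ is an $H$-orbit. In a tripod or brush this is because $H$ fixes $x$. In a broom, \eqref{star} gives $B\le [T(P)]+j$ for some $j\in J$, so $T(P)$ contains an end locally homeomorphic to $x$. Then $T(P)$ is a stable neighborhood of that end, and $[T(P)]=B=e'$. So in a broom every vertex lies in $\calO$.

Fix $P_0\in\calO$, and take $U_0=U(P_0)$. The stabilizer of $P_0$ contains the product of the groups supported in its three sides with finite index. The sides are peripheral by Lemma~\ref{lem:pieces} (and symmetry, in a tripod), so the stabilizer is CB.

For a broom or brush, put $m=1$ and $\varphi(P)=\delta_a(U_0,U(P))$. For a tripod, put $m=2$ and give $\varphi(P)$ the second coordinate $\delta_x(V(P_0),V(P))$, defined in the same way at the end $x$. Then $\Phi(g)=\varphi(gP_0)$ is a continuous homomorphism $H\to\Lambda^m$. A $(j,z)$-localization changes $\varphi$ by $-\cl j$ if $m=1$, and by $-(\cl j,\cl z)$ if $m=2$. It follows that
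\begin{itemize}
\item[(L3)] every vertex has a localization in $\calO$ with any prescribed value of $\varphi$.
\end{itemize}
Indeed, when $m=1$ we first choose $j$ of the required class, and then choose $z$ with $[T(P)]+j+z=e'$.

Let $d$ be a continuous left-invariant pseudometric on $H$. For $P,P'\in\calO$, put
\[
D(P,P')=\sup\{d(g,g'): gP_0=P,\ g'P_0=P'\}.
\]
This is finite, symmetric and $H$-invariant, and it satisfies the triangle inequality. Fix $j$ and $z$ with $T_0+j+z=T_0$. By (L2), the pairs consisting of an element of $\calO$ and one of its $(j,z)$-localizations lie in one $H$-orbit, so $D$ is constant on them. Let $C$ be the largest of these constants for $(j,z)=(e,e')$, $(e,0)$ and $(0,e')$.

\begin{lemma}\label{lem:key}
If $P_1,P_2\in\calO$ are localizations of the same vertex $Q$ and $\varphi(P_1)=\varphi(P_2)$, then $D(P_1,P_2)\le6C$.
\end{lemma}

\begin{proof}
Let $P_i$ be a $(j_i,z_i)$-localization of $Q$, and write $U=U(Q)$, $V=V(Q)$ and $T=[T(Q)]$. The hypothesis gives $\cl{j_1}=\cl{j_2}$ in $K_0(J)$. We also have $\cl{z_1}=\cl{z_2}$ in $K_0(J')$. For a tripod this is part of the hypothesis, and otherwise it follows from $T+j_i+z_i=e'$.

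Replace each $P_i$ by an $(e,e')$-localization of it, at a total cost of $2C$. By (L1) and Lemma~\ref{lem:group}, both are now $(j,z)$-localizations of $Q$ for the same maxima $j\in J$ and $z\in J'$. By (L2), $P_2=h_Uh_VP_1$ with $h_U\in G_U$ and $h_V\in G_V$. So it suffices to bound $D(P_1,h_UP_1)$ and $D(P_1,h_VP_1)$ by $2C$.

Choose $j'\in J$ and $z'\in J'$ with $j+j'=e$ and $z+z'=e'$. We claim that
\begin{equation}\label{eq:types}
T+z=T_0+j'\qquad\text{and}\qquad T+j=T_0+z'.
\end{equation}
In a tripod all four types equal $A$. Otherwise all four are maxima of $J'$, using \eqref{eq:max} for $T+j$. Since $T+j+z=e'$, the first two have class $-\cl j$ in $K_0(J')$, and the last two have class $-\cl z$. The claim follows from Lemma~\ref{lem:group}.

The vertex $P_1$ is a $(j,0)$-localization of a $(0,z)$-localization $Q_1$ of $Q$. By \eqref{eq:types} and (T3), an element of $H$ fixing $x$ carries a $(j',0)$-localization of $P_0$ to $Q_1$. Let $Q'\in\calO$ be the image of $P_0$ under this element. Then $P_1$ is an $(e,0)$-localization of $Q'$, and $U(Q')\supset U(Q_1)=U$. So $h_U$ fixes $Q'$, and
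\[
D(P_1,h_UP_1)\le D(P_1,Q')+D(h_UQ',h_UP_1)\le2C.
\]
In the same way, the second equation of \eqref{eq:types} gives $Q''\in\calO$ such that $V(Q'')\supset V$ and $P_1$ is a $(0,e')$-localization of $Q''$. Hence $D(P_1,h_VP_1)\le2C$.
\end{proof}

\begin{proposition}\label{prop:qi}
If $\Sigma$ is a saturated broom, brush or tripod, then $g\mapsto(gP_0,\Phi(g))$ is a coarse equivalence from $H$ to $\calP\times\Lambda^m$.
\end{proposition}

\begin{proof}
This is the orbit map of a continuous isometric action. Its image is coarsely dense by (L3) and Lemma~\ref{lem:local}. Balls in $\Lambda^m$ are finite, so it remains to show that the set of $g$ with $d_\calP(P_0,gP_0)\le R$ and a given value of $\Phi$ is CB. After translating by one element of this set and doubling $R$, we may assume that the value is $0$.

By Lemma~\ref{lem:edge}, there is a path $P_0=Q_0,Q_1,\dots,Q_n=gP_0$ with $n\le2R$ in which no edge moves a piece containing $x$. By the same lemma, $Q_{i-1}$ and $Q_i$ have a common localization. By (L1) and (L3), they have a common localization $P_i\in\calO$ with $\varphi(P_i)=0$. Put $P_{n+1}=gP_0$. For $0\le i\le n$, both $P_i$ and $P_{i+1}$ are localizations of $Q_i$, where a vertex counts as a $(0,0)$-localization of itself. Lemma~\ref{lem:key} gives $d(1,g)\le6C(2R+1)$. Since $d$ was arbitrary, the set is CB.
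\end{proof}

\section{Infinite coarse rank}\label{sec:rank}

\subsection{Non-peripheral curves}
The first lemma is essentially \cite[Proposition 3.16]{BNQR}, and it uses the length functions of \cite[Section 2]{MR}. We include the proof to make clear that it needs no hypothesis on $\Sigma$. By an \emph{infinite family} we mean infinitely many pairwise disjoint, pairwise non-isotopic, essential, non-peripheral curves.

\begin{lemma}\label{lem:twists}
If $\Sigma$ has an infinite family, then $G$ has infinite coarse rank.
\end{lemma}

\begin{proof}
Take $c_1,\dots,c_k$ from the family. Choose curves $\beta_i$ such that $\beta_i$ crosses $c_i$ and misses the other $c_l$. Some compact set meets every image of every $c_i$. Let $\mu$ be a finite set of curves that contains the $\beta_i$ and fills a finite-type subsurface containing this compact set. Then every image of every $c_i$ crosses a curve of $\mu$.

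Put $d(g,h)=0$ if $g\mu=h\mu$. Otherwise, let $d(g,h)$ be the supremum, over all images $c$ of the $c_i$, of the diameter of the annular projection of $g\mu\cup h\mu$ to $c$. This is finite, and it defines a continuous left-invariant pseudometric. The multitwist $\prod T_{c_l}^{n_l}$ takes $\beta_i$ to $T_{c_i}^{n_i}\beta_i$. So its distance from the identity is bounded below by a linear function of $\max|n_i|$, and these multitwists form a quasi-flat.
\end{proof}

\subsection{Surfaces with no infinite family}

\begin{proposition}\label{prop:reduce}
If $\Sigma$ has no infinite family, then it is self-similar, or is a rod, broom, brush or tripod.
\end{proposition}

\begin{proof}
Call a type, or a piece of that type, \emph{small} if the type lies in $I(y)$ for some end $y$. Say that a piece is \emph{peripheral at $y$} if homeomorphisms of $\Sigma$ move it into every neighborhood of $y$. Such a piece is small.

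If a separating curve is peripheral, then one of its two sides is peripheral at some end. To see this, move the curve into complementary pieces of larger and larger compact subsurfaces. One of its sides then lies in the piece. Pass to a subsequence along which it is always the same side and the pieces converge to an end.

\smallskip
\emph{Step 1: the genus is $0$ or $\infty$.} Otherwise some compact subsurface has planar complementary pieces, so every nonseparating curve is non-peripheral. Since $\Sigma$ then has infinitely many ends, we can band a nonseparating curve successively to disjoint noncompact pieces. This gives an infinite family.

\smallskip
\emph{Step 2: every end has a small neighborhood.} Suppose that $x$ has none. Then $x$ is not a puncture, so it has nested neighborhoods $V_n$, converging to $x$, whose boundaries are essential and pairwise non-isotopic. Discarding finitely many, we may assume that every $\partial V_n$ is peripheral. As $V_n$ is not small, its complementary piece $C_n$ is peripheral at some end $y_n$. In particular, every end other than $x$ has a small neighborhood, so $G$ fixes $x$. The $C_n$ increase, so all of them are peripheral at a limit point $y$ of the $y_n$.

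If $y\ne x$, choose $m$ and a neighborhood of $y$ disjoint from $V_m$. Moving $C_n$ into this neighborhood shows that $[V_m]\le[V_n]$ for all $n$, so $V_m$ is small. If $y=x$, then every $[C_n]$ lies in $J(x)$, because $G$ fixes $x$. So $V_1$ is stable, and hence small. Both cases give a contradiction.

\smallskip
\emph{Step 3: a decomposition into stable types.} Write $y\ll x$ if some neighborhood of $y$ has type in $I(x)$. This implies $I(y)\subset I(x)$, so $\ll$ is transitive. By Step 2 and compactness, there are ends $x_1,\dots,x_p$ such that every end $y$ satisfies $y\ll x_i$ for some $i$. Take $p$ minimal. Then $x_i\ll x_l$ only if $i=l$, and so $x_i\ll x_i$. By Lemma~\ref{lem:stable}, $x_i$ has a stable neighborhood, of type $A_i$ say. A type is small exactly when it is $\le A_i$ for some $i$, and $A_i\le A_l$ only if $i=l$.

Take a compact subsurface whose complement consists of small pieces, including a stable neighborhood of each $x_i$. If $\Sigma$ has positive genus, then $\hd$ is small by Step 1. So $[\Sigma]$ is a finite sum of small types in which every $A_i$ occurs. By Lemma~\ref{lem:stable}(2), each summand is some $A_i$ or lies in some $J(x_i)$. Absorbing as many summands as possible, we obtain
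\[
[\Sigma]=B_1+\dots+B_r.
\]
Here each $B_s$ is one of the $A_i$, with ideal $J_s=J(x_i)$, and $B_t\notin J_s$ for $t\ne s$. We claim that
\begin{equation}\label{eq:small}
\text{$B_s+Z$ is small if and only if $Z\in J_s$.}
\end{equation}
One direction is Lemma~\ref{lem:stable}(2). For the other, let $B_s=A_i$ and suppose $B_s+Z\le A_l$. Then $l=i$. Realize $B_s$ and $Z$ by disjoint pieces in a stable neighborhood of $x_i$. One of the two omits $x_i$. So either $Z\in J_s$, or $Z\le A_i\in J_s$, which proves the claim.

Next we claim that
\begin{equation}\label{eq:split}
\text{if $[\Sigma]=Y+Y'$, then $Y$ or $Y'$ is small.}
\end{equation}
Since $\Sigma$ has infinite type, some $J(x_i)$ contains a type $Z\ne0$. Realize the decomposition by a curve, and repeatedly shrink the side containing $x_i$ by $Z$. That side keeps its type, and the other side grows. If neither $Y$ nor $Y'$ were small, the resulting curves would form an infinite family.

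\smallskip
\emph{Step 4: the cases.} If $r=1$, then $\Sigma$ is self-similar. By \eqref{eq:small}, no sum of two of the $B_s$ is small, so \eqref{eq:split} gives $r\le3$.

Suppose $r=3$, and let $\{s,t,u\}=\{1,2,3\}$. For $Z\in J_s$ we have $[\Sigma]=(B_t+Z)+(B_s+B_u)$, so $Z\in J_t$. Thus the three ideals are equal. By Lemma~\ref{lem:stable}(1), $\Sigma$ is a tripod.

Suppose $r=2$. For $Z_1\in J_1$ and $Z_2\in J_2$ we have $[\Sigma]=(B_1+Z_2)+(B_2+Z_1)$, so $Z_2\in J_1$ or $Z_1\in J_2$. Hence the two ideals are nested. If they are equal, then $\Sigma$ is a rod. Otherwise, call the two ends $a$ and $x$, their types $A$ and $B$, and their ideals $J\subsetneq J'$. Then $A\not\le B$, so $G$ fixes $a$. It remains to prove \eqref{star}.

Let $Z\in J'\ssm J$, and suppose that some curve with sides of types $A+Z$ and $B$ is peripheral. The first side contains $a$ and is not small, so the second side is peripheral at an end $y$. Given $Z'\in J'$, choose a piece $R$ of type $Z'$ containing neither $a$ nor $y$. Some homeomorphism $g$ moves the second side off $R$. Then $g^{-1}R$ lies in the first side and omits $a$. So it lies in the complement, within that side, of a small neighborhood of $a$. This complement has type $Z+j$ with $j\in J$, and so $Z'\le Z+j$.

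Thus, if \eqref{star} fails for $Z$, then every curve with sides of types $A+Z$ and $B$ is non-peripheral. If $J\ne0$, repeatedly shrinking the second side by a nonzero element of $J$ gives an infinite family of such curves. So \eqref{star} holds when $J\ne0$.

If $J=0$, then $a$ is a puncture. As $A\notin J'$, no type in $J'$ has an isolated planar end. If $\hd\in J'$, then \eqref{star} fails for $Z=n\hd$ for every $n\ge1$, and nested curves with sides of types $A+n\hd$ and $B$ form an infinite family. So $\hd\notin J'$. The only nonzero type in $J'$ is then that of a disk minus a Cantor set, and \eqref{star} holds.
\end{proof}

\subsection{Unsaturated surfaces}
In the stable, CB-generated setting, the quasi-flats of \cite{GRV} come from counting shifted ends or handles. In general $J$ need not carry a nonzero additive count. We use four-holed spheres whose boundary curves are increasingly expensive to push to one side.

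\begin{proposition}\label{prop:unsat}
If $\Sigma$ is a rod, broom, brush or tripod that is not saturated, then $G$ has infinite coarse rank.
\end{proposition}

\begin{proof}
\emph{The pseudometric.} Choose $W_1,W_2,\ldots\in J$ with $2W_q\le W_{q+1}$, such that every element of $J$ is below some $W_q$. Put $\nu(Z)=\min\{q\ge1: Z\le W_q\}$. The function $\nu$ is monotone and subadditive. It is unbounded, because $J$ has no maximum.

Join the isotopy classes of nested $a$-pieces $U'\subset U$ by an edge of length $\nu([U\ssm U'])$. The resulting metric graph is connected, and $H$ acts on it isometrically with open vertex stabilizers. Fix an $a$-piece $U_0$, and let $d(g,h)$ be the distance from $gU_0$ to $hU_0$.

\smallskip
\emph{The generators.} Fix an $x$-piece $V_0$ disjoint from $U_0$, a band joining the two, and a nonzero type $Z_*\in J$. Fix $k$. For each index $i=(l,q)$, with $1\le l\le k$ and $q\ge0$, choose $Z_i\in J$ with $\nu(Z_i)>2^q$. Then choose
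\begin{itemize}
\item pieces $L_i,N_i\subset U_0$, omitting $a$, of types $Z_i$ and $Z_*$;
\item a piece $R_i\subset V_0$, omitting $x$, of type $Z_i$;
\item an arc $\sigma_i\subset U_0$ from $L_i$ to $N_i$;
\item an arc $\sigma'_i$ from $N_i$ to $R_i$ that passes from $U_0$ to $V_0$ once, along the band.
\end{itemize}
A thin regular neighborhood of the two arcs and the three boundary circles is a four-holed sphere $Y_i$. Making these choices inductively, with pieces closer and closer to $a$ and $x$, we can take the sets $Y_i\cup L_i\cup N_i\cup R_i$ pairwise disjoint.

Let $\gamma_i\subset Y_i$ be the curve surrounding $L_i\cup\sigma_i\cup N_i$, and let $\gamma'_i\subset Y_i$ be the curve surrounding $N_i\cup\sigma'_i\cup R_i$. These curves meet twice, so $\psi_i=T_{\gamma_i}T_{\gamma'_i}^{-1}$ is pseudo-Anosov on $Y_i$. The $\psi_i$ commute.

We claim that $\{\psi_i\}$ is CB. First, $T_{\gamma_i}\in G_{U_0}$. Next, isotope $\sigma'_i$ so that it follows the core of the band. By change of coordinates, some element of $G_{U_0}$ takes $N_i$ and $\sigma'_i\cap U_0$ to a piece and an arc that do not depend on $i$. This element takes $\gamma'_i$ into a fixed $x$-piece $V_1$, namely a regular neighborhood of the union of $V_0$, the band, and that piece and arc. So $T_{\gamma'_i}\in G_{U_0}G_{V_1}G_{U_0}$. The claim now follows from Lemma~\ref{lem:pieces}.

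\smallskip
\emph{The lower bound.} We show that there are $\epsilon,C>0$ such that every finite product $g=\prod\psi_i^{n_i}$ satisfies
\begin{equation}\label{eq:lower}
d(1,g)\ge\min\{\nu(Z_i),\ \epsilon|n_i|-C\}\qquad\text{for every $i$.}
\end{equation}
Let $U_0,U_1,\dots,U_p=gU_0$ be an edge path of length $\ell$, so that $p\le\ell$. Let $\Delta_s$ be the region between nested representatives of $U_{s-1}$ and $U_s$.

Suppose first that every $\partial U_s$ cuts $Y_i$. Consecutive curves are disjoint, so $d_{Y_i}(\partial U_0,g\partial U_0)$ is at most a universal constant times $p$. On the other hand, $\partial U_0$ projects to $\gamma_i$, and $g$ acts on $Y_i$ as $\psi_i^{n_i}$. All the triples $(Y_i,\gamma_i,\gamma'_i)$ are homeomorphic, so $\ell\ge\epsilon|n_i|-C$ with constants independent of $i$.

Suppose instead that some $\partial U_t$ can be isotoped off $Y_i$. It separates $a$ from $x$, so it does not lie in $L_i$, $N_i$ or $R_i$. Therefore $L_i$ and $R_i$ lie on the same side of it. So there is a piece $L$ of type $Z_i$ that lies in one of $U_0,U_t$ and is disjoint from the other. Every end of $L$ is an end of some $\Delta_s$.

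We also need to compare genera. By symmetry, suppose $L\subset U_0$. Let $\mathcal H\subset H_1(L;\QQ)$ be a subspace of finite dimension $2b$ on which the intersection form is nondegenerate. In $H_1(\Sigma;\QQ)$, it lies in the sum of the images of $H_1(U_t)$ and the $H_1(\Delta_s)$. Pairing with $\mathcal H$ vanishes on $H_1(U_t)$. On $H_1(\Delta_s)$ it has rank at most twice the genus of $\Delta_s$, because separating curves pair trivially with everything. Hence $b$ is at most the sum of the genera of the $\Delta_s$.

By (T2), $Z_i\le\sum_s[\Delta_s]$, and so $\nu(Z_i)\le\ell$. This proves \eqref{eq:lower}.

\smallskip
\emph{The quasi-flat.} For $n\in\NN$, let $b_q(n)$ be the number of integers $t\le n$ in the block $[2^q,2^{q+1})$. Define
\[
f\colon\NN^k\to H,\qquad f(n_1,\dots,n_k)=\prod_{l,q}\psi_{(l,q)}^{\,b_q(n_l)}.
\]
The values of $f$ at adjacent points differ by some $\psi_i^{\pm1}$, and these elements form a CB set.

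If $n<n'$, then $b_q(n')-b_q(n)\ge(n'-n)/4$ for some $q$. Indeed, either $(n,n']$ meets at most two blocks, or it contains the whole block preceding that of $n'$. Moreover, $b_q(n')-b_q(n)\le2^q<\nu(Z_{(l,q)})$. So \eqref{eq:lower} bounds $d(f(u),f(v))$ below by a linear function of $|u-v|$. Finally, taking positive and negative parts embeds $\ZZ^k$ isometrically in $\NN^{2k}$, and $k$ was arbitrary.
\end{proof}

\begin{remark}
These quasi-flats consist of compactly supported mapping classes. The planar surface whose end space is the two-point compactification of $\ZZ$ is an unsaturated rod. So its pure mapping class group is not CB in its mapping class group. This answers \cite[Question 1]{DHL} in the negative.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:twists} and Propositions~\ref{prop:reduce} and~\ref{prop:unsat}, $G$ has infinite coarse rank unless $\Sigma$ appears in the table. If $\Sigma$ is self-similar, then by Lemma~\ref{lem:stable} its genus is $0$ or $\infty$, and every finite clopen partition of its end space has a part containing a clopen copy of the whole. Mann and Rafi proved that $G$ is CB for such a surface \cite[Proposition 3.1]{MR}. The other rows are Propositions~\ref{prop:hyp}, \ref{prop:rod} and~\ref{prop:qi}. The spaces in those rows are coarsely equivalent to connected graphs exactly when $\Lambda$ is finitely generated. The remaining statements now follow from Section~\ref{sub:coarse}.
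\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) can be read off from the table. For (2), a hyperbolic graph contains no quasi-isometrically embedded $\ZZ^2$. But $\calP\times\ZZ^n$ contains one when $n\ge1$, since $\calP$ admits a loxodromic isometry, and $\ZZ^n$ contains one when $n\ge2$. Part (3) follows from Lemma~\ref{lem:trivial}.
\end{proof}

\section{Surfaces with nontrivial flux group}\label{sec:examples}

Fix $n\ge1$. We will build a type $W$ with $W+W=W$ whose clopen sets of ends carry a $\ZZ^n$-valued additive invariant. The invariant is read from the asymptotic numbers of certain marked ends. These numbers have to be infinite on $W$ itself, so we use two sequences of markings, each of which occurs with finite multiplicities on one half of $W$.

\subsection{A refinement monoid}
A commutative monoid is \emph{conical} if $m+m'=0$ implies $m=m'=0$. It has \emph{refinement} if, whenever $m_1+m_2=m'_1+m'_2$, there is a $2\times2$ matrix over the monoid with row sums $m_s$ and column sums $m'_t$. The next lemma is due to Dobbertin and Vaught; see \cite{Dob}.

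\begin{lemma}\label{lem:dob}
Let $M$ be a countable conical monoid with refinement, and let $0\neq w\in M$. There are a compact metrizable zero-dimensional space $\Omega$ and a finitely additive $M$-valued function $\mu$ on its clopen sets with the following properties.
\begin{enumerate}
\item $\mu(\Omega)=w$, and $\mu(U)=0$ only if $U$ is empty.
\item If $\mu(U)=m_1+m_2$, then $U=U_1\sqcup U_2$ with $\mu(U_i)=m_i$.
\item If $\mu(U)=\mu(U')$, then there is a $\mu$-preserving homeomorphism $U\to U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build an increasing sequence of finite Boolean algebras whose atoms have nonzero values, starting with one atom of value $w$. To meet an instance of (2), use refinement to split the value of each atom of $U$ in two, and discard the parts of value zero. Only countably many instances arise, so all of them can be met. Let $\Omega$ be the Stone space of the union. Then (3) follows from (1) and (2) by a back-and-forth argument.
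\end{proof}

Let $\mathsf Q=\QQ_{>0}\cup\{\infty\}$. Let $M$ be the set of tuples $(\alpha_0,\alpha_1,\lambda,\kappa)$ of the following kind. The triple $(\alpha_0,\alpha_1,\lambda)$ is either $(0,0,0)$ or an element of $\mathsf Q\times\mathsf Q\times\ZZ^n$. The last entry is a function $\kappa\colon\{1,2,\dots\}\to\NN\cup\{\infty\}$ such that, for $i=0,1$:
\begin{itemize}
\item if $\alpha_i=\infty$, then $\kappa(k)=\infty$ for all $k\equiv i\pmod2$;
\item if $\alpha_i<\infty$, then $\kappa(k)<\infty$ for all $k\equiv i\pmod2$, and for all but finitely many such $k$,
\begin{equation}\label{eq:count}
\kappa(k)=\alpha_i\,k!+\lambda_1k+\dots+\lambda_nk^n.
\end{equation}
\end{itemize}
Under coordinatewise addition, $M$ is a countable conical monoid.

\begin{lemma}
The monoid $M$ has refinement.
\end{lemma}

\begin{proof}
We first refine the triples. If one of the four is zero, the choice is forced. Otherwise we refine coordinatewise, with all entries in $\mathsf Q\times\mathsf Q\times\ZZ^n$. This is possible in $\ZZ^n$ because it is a group. In $\mathsf Q$, if the total is finite, divide it proportionally. If not, we may assume that the first row and the first column have sum $\infty$. Put $\infty$ in position $(1,1)$ and a sufficiently small rational in position $(2,2)$, and then solve for the other two entries.

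Now fix $k\equiv i\pmod 2$. We must put $\kappa(k)=\infty$ in exactly those positions where $\alpha_i=\infty$. For large $k$, fill the other positions using \eqref{eq:count}. These values are nonnegative integers, and they give the correct finite row and column sums by linearity.

Finitely many $k$ remain. If no position is infinite, use refinement in $\NN$. If, say, position $(1,1)$ is infinite, then only the second row and the second column can have finite sum. Put such sums in positions $(2,1)$ and $(1,2)$ respectively, and put $0$ in all the other finite positions.
\end{proof}

\subsection{The surfaces}
Apply Lemma~\ref{lem:dob} with $w=(\infty,\infty,0,\infty)$. Note that $m+w=w$ for every $m\in M$ whose $\lambda$-coordinate is zero.

Let $\epsilon_k\in M$ be the element with zero triple whose function $\kappa$ is the indicator of $k$. Every nonzero element of $M$ has some $\epsilon_k$ as a summand, and no $\epsilon_k$ is a sum of two nonzero elements. So the isolated points of $\Omega$ are exactly the clopen sets whose value is some $\epsilon_k$. We give such a point the \emph{label} $k$. By Lemma~\ref{lem:dob}(2), the number of points of label $k$ in a clopen set $U$ is the entry $\kappa(k)$ of $\mu(U)$.

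To each isolated point $p$ of label $k$, attach a copy $\Theta_p$ of the ordinal $\omega^k+1$, identifying its top point with $p$. Let $E\supset\Omega$ be the resulting set, and let $\pi\colon E\to\Omega$ collapse each $\Theta_p$ to $p$. Give $E$ the topology generated by the preimages of open subsets of $\Omega$ and the open subsets of the $\Theta_p$. It is compact, metrizable and zero-dimensional, and $\Omega$ is closed in it. By \cite{Ric}, there is a type $W$ of infinite genus with end space $E$ and with $\Omega$ as its set of non-planar ends.

For a nonempty clopen set $U\subset\Omega$, let $W_U$ be the type with end pair $(\pi^{-1}U,U)$, and put $W_\varnothing=0$. A $\mu$-preserving homeomorphism preserves labels, so it lifts through $\pi$. Thus $W_U$ depends only on $\mu(U)$. Since $w+w=w$, we have $W+W=W$. So $J=\{Z:Z\le W\}$ is an ideal with maximum $W$.

\begin{proposition}\label{prop:K0}
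$K_0(J)\cong\ZZ^n$.
\end{proposition}

\begin{proof}
For a clopen set $Y\subset E$, let $\alpha_i(Y)$, $\lambda(Y)$ and $\kappa_Y$ be the coordinates of $\mu(Y\cap\Omega)$. Then $\kappa_Y(k)$ counts the isolated points of $Y\cap\Omega$ that have Cantor--Bendixson rank $k$ in $Y$. So $\kappa_Y$ is an invariant of the pair $(Y,Y\cap\Omega)$.

We claim that $\lambda(Y)$ is also an invariant of this pair. Write $w$ as the sum of two elements with triples $(1,\infty,0)$ and $(\infty,1,0)$, and let $\Omega=\Omega_0\sqcup\Omega_1$ be a corresponding partition. Let $f\colon Y\to Y'$ be a homeomorphism of pairs, and put $Y_i=Y\cap\pi^{-1}\Omega_i$. For $k\equiv i\pmod 2$, the numbers $\kappa_{Y_i}(k)=\kappa_{f(Y_i)}(k)$ are finite. So $\alpha_i$ is finite on both $Y_i$ and $f(Y_i)$. The values of \eqref{eq:count} at infinitely many $k$ determine $\alpha_i$ and $\lambda$, and hence $\lambda(Y_i)=\lambda(f(Y_i))$. Summing over $i$ proves the claim.

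Therefore $\lambda$ induces a homomorphism $K_0(J)\to\ZZ^n$. It is onto, because $w=(\infty,\infty,\lambda,\infty)+(\infty,\infty,-\lambda,\infty)$ for every $\lambda$.

To prove injectivity, recall from Lemma~\ref{lem:group} that every element of $K_0(J)$ is the class of some $Z\in J$. Suppose $\lambda(Z)=0$. Realize the ends of $Z$ as a clopen set $Y\subset E$, and let $U=Y\cap\Omega$. The symmetric difference of $Y$ and $\pi^{-1}U$ is a finite union of clopen subsets of spaces $\Theta_p$, none containing $p$. The planar type of such a subset is absorbed by $W_{\{p\}}$, so its class is zero. Also $\cl\hd=0$, as $W+\hd=W$. Hence $\cl Z=\cl{W_U}$. Since $\mu(U)+w=w$, we have $W_U+W=W$, and so $\cl Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Take a disk with one puncture $a$. Replace a sequence of disjoint disks converging to $a$ by pieces of type $W$, and call the resulting type $A$. Every piece in it that omits $a$ has type $\le qW=W$ for some $q$. So $J(a)=J$, and this piece is a stable neighborhood of $a$.

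If $A$ were in $J$, then $A+Z=A$ for all $Z\in J$ would force $K_0(J)=0$, contradicting Proposition~\ref{prop:K0}. So the surfaces without boundary of types $2A$ and $3A$ are a saturated rod and a saturated tripod, each with $\Lambda\cong\ZZ^n$. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
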